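\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\AF}{\operatorname{Aut}(\mathcal{F})}
\newcommand{\aF}{\operatorname{\mathfrak{aut}}(\mathcal{F})}

\title[On the Lie group structure of automorphism groups]{On the Lie group structure of the automorphism group of a transversely holomorphic or Riemannian foliation}
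\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{58D05, 53C12, 22E65}

\begin{document}

\begin{abstract}
Meersseman, Nicolau and Rib\'on proved that the automorphisms of a transversely holomorphic or Riemannian foliation on a closed manifold form a strong ILH Lie group, which carries a natural Lie foliation. We give a short proof, based on one elliptic estimate and the inverse function theorem. The argument is the same in both cases. In the Riemannian case it shows in addition that the group is a strong ILH Lie subgroup of the diffeomorphism group.
\end{abstract}

\maketitle

\section{Introduction}

The smooth diffeomorphisms of a closed manifold $M$ form a Fr\'echet Lie group $\D$, as Leslie showed in \cite{Les}. This group is an inverse limit of Hilbert manifolds, and Omori's notion of strong ILH Lie group \cite{Om} records how the group operations behave on them. Several classical subgroups of $\D$, such as the stabilizers of a volume form or of a symplectic form, have a structure of the same kind \cite{EM, Om}.

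Foliations are less well behaved. Meersseman, Nicolau and Rib\'on \cite{MNR} found a foliation of the $2$-torus whose diffeomorphism group carries no reasonable Lie group structure. Their main theorem says that a transverse complex structure rules this out. The group $\AF$ of automorphisms of a transversely holomorphic foliation $\F$ is a closed strong ILH Lie subgroup of $\D$ for the induced topology, and the cosets of the group of leafwise isotopies form a Lie foliation on it. They obtained a slightly weaker result for Riemannian foliations.

Their proof, the only one we know of, first integrates the Lie algebra $\aF$ by applying Omori's Frobenius theorem to an elliptic complex of Duchamp and Kalka \cite{DK}. The main difficulty is then to see that every automorphism near the identity has been reached. For this they normalize automorphisms by a nearest point projection onto plaques and pass to a local group of transformations commuting with the holonomy pseudogroup. They identify this local group by means of Montel's theorem and a local version of the Bochner--Montgomery theorem \cite{BM}.

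We prove both results without any of these tools, by writing down a chart of $\D$ in which $\AF$ is a linear subspace. The observation behind it is the following. In a suitable exponential chart, the equation defining $\AF$ is satisfied identically by the vector fields tangent to $\F$. Its nonlinear part is therefore bounded by a small multiple of the $1$-jet of the \emph{normal} component of the field. On normal fields the linear part is elliptic, so it absorbs the nonlinear part.

The ingredients have well-known sources. The general scheme is that of the von Neumann--Cartan proof of the closed subgroup theorem. Exponentials of vector fields orthogonal to the infinitesimal automorphisms appear in Kuranishi's theorem \cite{Ku} (see also \cite[\S 3]{Me}), and a similar slice appears in Ebin's work \cite{Eb}. Ellipticity is a classical criterion for an automorphism group to be a Lie group \cite{Och}. The exponential map adapted to $\F$ is Omori's. The local decomposition of $\AF$ into a leafwise factor and a finite dimensional factor is due to \cite{MNR}, where it is constructed differently.

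Section~\ref{prel} fixes the definitions. The transversely holomorphic case is treated in Section~\ref{TH} and the Riemannian case in Section~\ref{RF}. No result of \cite{MNR} is used, and we do not revisit its example on the torus.

\section{Groups of diffeomorphisms and adapted charts}\label{prel}

Let $\X$ be the Lie algebra of smooth vector fields on $M$. We write $\X^k$ and $\D^k$ for the vector fields and the diffeomorphisms of Sobolev class $L^2_k$, and $\|\cdot\|_k$ for the Sobolev norms. The chains start at a fixed index $k_0>\frac12\dim M+1$, which plays the role of the index $1$ in \cite{MNR}. In particular $\X^{k_0}$ embeds continuously in the space of $C^1$ vector fields.

\begin{definition}\label{ILH}
A \emph{strong ILH Lie group} is an inverse limit $H=\bigcap_{k\ge k_0}H^k$ of topological groups $H^k$ which are smooth Hilbert manifolds, with tangent spaces $\h^k$ at the unit, such that:
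\begin{enumerate}[1)]
\item the inclusions $H^{k+1}\to H^k$ are smooth; they and the induced inclusions $\h^{k+1}\to\h^k$ have dense image;
\item the right translations $R_f$ of $H^k$ are smooth;
\item the product $H^{k+m}\times H^k\to H^k$, the inversion $H^{k+m}\to H^k$ and the map $\h^{k+m}\times H^k\to TH^k$, $(u,f)\mapsto dR_f\,u$, are of class $C^m$;
\item there is an \emph{ILH chart}, that is, a chart $\xi\colon\tilde U\subset\h^{k_0}\to H^{k_0}$ sending $0$ to the unit and mapping $\tilde U\cap\h^k$ diffeomorphically onto $\xi(\tilde U)\cap H^k$ for every $k$.
\end{enumerate}
\end{definition}

The group $\D=\bigcap\D^k$ is of this type. We use two standard facts about it \cite{EM, Om, Pal}.
\begin{enumerate}[(S1)]
\item If $\exp$ is the exponential map of a linear connection on $TM$, then $\theta(X)=\exp\circ X$ is an ILH chart of $\D$ on a neighborhood of $0$ in $\X^{k_0}$.
\item If $(\varphi_v)_{v\in\R^d}$ is a smooth family of diffeomorphisms of $M$, then $(v,f)\mapsto\varphi_v\circ f$ is a smooth map $\R^d\times\D^k\to\D^k$ for every $k$.
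\end{enumerate}
The second one is the smoothness of composition on the left with a smooth map.

For a subgroup $H\subset\D$ and a neighborhood $U$ of $\id$ in $\D$, let $U_0(H)$ be the set of endpoints of piecewise smooth paths in $U\cap H$ starting at $\id$. These sets are the basic neighborhoods of $\id$ for the \emph{LPSAC topology} of $H$, which may be finer than the induced one.

\begin{definition}\label{sub}
The group $H$ is a \emph{strong ILH Lie subgroup} of $\D$, with Lie algebra $\h\subset\X$, if:
\begin{enumerate}[i)]
\item $\X=\h\oplus W$ for some subspace $W$, and the closures in $\X^k$ satisfy $\X^k=\h^k\oplus W^k$ for every $k$;
\item for some ILH chart $\xi$ of $\D$ one has $\xi(\tilde U\cap\h)=U_0(H)$, where $U=\xi(\tilde U\cap\X)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{criterion}
Let $H$ be a closed subgroup of $\D$ and let $\h$ satisfy {\rm i)}. Suppose that $\xi(\tilde U\cap\h)=U\cap H$ for an ILH chart $\xi$ with convex domain $\tilde U$. Then $H$ is a strong ILH Lie subgroup of $\D$ with Lie algebra $\h$. Its LPSAC topology is the induced one, and for this topology it is a strong ILH Lie group.
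\end{lemma}

\begin{proof}
If $U'$ is the image by $\xi$ of a convex neighborhood of $0$ in $\tilde U\cap\X$, the paths $t\mapsto\xi(tX)$ show that $U'_0(H)=U'\cap H$. This gives ii) and the equality of the topologies. The closure $H^k$ of $H$ in $\D^k$ is a subgroup, and $H^k\cap\xi(\tilde U)=\xi(\tilde U\cap\h^k)$. By right translation, $H^k$ is a closed submanifold of $\D^k$. We have $\bigcap H^k=H$ because $H$ is closed. Density in 1) holds by construction, and the other conditions of Definition~\ref{ILH} are obtained by restriction from $\D^k$.
\end{proof}

Now let $\F$ be a smooth foliation on $M$. We denote by $\D_\F$ the group of diffeomorphisms preserving $\F$, by $\D_L$ the subgroup of those mapping each leaf to itself, and we put $\X_L=\Gamma(T\F)$. The identity component of $\D_L$ for its LPSAC topology is written $\D_{L,0}$. It consists of the endpoints of piecewise smooth paths in $\D_L$ starting at $\id$.

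Fix finitely many submersions $\pi_i$ defining $\F$ on open sets $U_i$, with connected fibres (the plaques), and open sets $U_i'\Subset U_i$ which cover $M$. We call a diffeomorphism $f$ \emph{plaquewise} if
\begin{equation}\label{plaque}
f(U_i')\subset U_i\quad\text{and}\quad\pi_i\circ f=\pi_i\ \text{ on }U_i'\qquad\text{for every }i.
\end{equation}
Fix also a Riemannian metric on $M$, and let $N$ be the orthogonal complement of $T\F$. From now on $\theta$ is the chart (S1) for the direct sum of a connection on $T\F$ and a connection on $N$. The velocity of a geodesic is parallel, so a geodesic which starts tangent to $\F$ remains tangent to $\F$. Hence
\begin{equation}\label{adapted}
\theta(Y)\text{ is plaquewise for every $C^1$-small }Y\in\X_L .
\end{equation}

\section{Automorphisms of a transversely holomorphic foliation}\label{TH}

In this section the $\pi_i$ take values in $\C^q$ and differ by local biholomorphisms. The kernels of the complex linear maps $d\pi_i\colon T^\C M\to\C^q$ form a subbundle $K$ of $T^\C M$. In adapted coordinates $(x,z)$ it is spanned by the $\partial/\partial x^a$ and the $\partial/\partial\bar z^j$, so
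\begin{equation}\label{K}
K\cap TM=T\F,\qquad K+\overline K=T^\C M.
\end{equation}
A diffeomorphism $f$ belongs to $\AF$ if its transverse component in adapted coordinates is a holomorphic function of $z$ alone. Equivalently, the bundle $f^*K=(df)^{-1}K$ is equal to $K$. The vector fields whose flow lies in $\AF$ form the Lie algebra
$$
\aF=\{X\in\X\mid [X,\Gamma(K)]\subset\Gamma(K)\},
$$
in which $\X_L$ is an ideal. The quotient $\G=\aF/\X_L$ is the complex Lie algebra of holomorphic basic vector fields.

The next lemma contains all that we need to know about the transverse structure.

\begin{lemma}\label{equation}
The group $\AF\subset\D_\F$ is closed in $\D$ and contains the plaquewise diffeomorphisms. There are a vector bundle $E$ over $M$ and a map $Q$ from a $C^1$-neighborhood of $\id$ in $\D$ to $\Gamma(E)$ such that:
\begin{enumerate}[a)]
\item $Q(f)(x)$ is a smooth function of the $1$-jet of $f$ at $x$, and $Q(f)=0$ if and only if $f\in\AF$;
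\item the first order operator $AX=\frac{d}{dt}\big|_{t=0}Q(\theta(tX))$ has kernel $\aF$;
\item the symbol of $A$ at any nonzero real covector is injective on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition $f^*K=K$ is closed, and it follows from \eqref{plaque}. Let $K^\perp$ be the Hermitian complement of $K$, and let $Z^\perp$ denote the component in $K^\perp$ of a vector $Z$. For $f$ close to $\id$ in the $C^1$ topology, $f^*K$ is the graph of a section $Q(f)$ of $E=\operatorname{Hom}(K,K^\perp)$. Property a) is clear.

For $Z\in\Gamma(K)$, the field $Z_t=\theta(tX)^*Z$ lies in the graph of $Q(\theta(tX))$, and its derivative at $t=0$ is $[X,Z]$. Therefore $(AX)(Z)=[X,Z]^\perp$, which gives b). The symbol at $\eta$ sends $u\in N$ to $-\eta|_K\otimes u^\perp$. By \eqref{K}, both factors are nonzero when $\eta$ and $u$ are real and nonzero.
\end{proof}

Let $V=\aF\cap\Gamma(N)$, and let $W$ be the $L^2$-orthogonal of $V$ in $\Gamma(N)$. Then $\aF=\X_L\oplus V$, and $V$ is isomorphic to $\G$ as a vector space. The following is the usual consequence of ellipticity. The finiteness of $\dim\G$ is due to Duchamp and Kalka \cite{DK} and to G\'omez-Mont \cite{GM}.

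\begin{proposition}\label{estimate}
The space $V$ is finite dimensional, so that $\X=\X_L\oplus V\oplus W$. There is a constant $C_0$ such that
\begin{equation}\label{coercive}
\|w\|_1\le C_0\,\|Aw\|_0\qquad\text{for all }w\in W.
\end{equation}
\end{proposition}

\begin{proof}
Let $A_N$ be the restriction of $A$ to $\Gamma(N)$. By c), the second order operator $\Delta=A_N^*A_N$ is elliptic. Thus the solutions of $\Delta u=0$ are smooth, and $\|u\|_1\le C(\|\Delta u\|_{-1}+\|u\|_{-1})$ \cite[Ch.~III, \S5]{LM}. Consequently
$$
\|u\|_1\le C'\,(\|Au\|_0+\|u\|_0)\qquad\text{for }u\in\Gamma(N).
$$
By Rellich's lemma, every sequence $u_n$ with $\|u_n\|_1=1$ and $\|Au_n\|_0\to0$ then has a subsequence converging in $L^2_1$ to a unit vector of $V$. So the unit sphere of $V$ is compact, and no such sequence lies in $W$.
\end{proof}

Let $G$ be the simply connected Lie group with Lie algebra $\G$. We can now state the theorem of Meersseman, Nicolau and Rib\'on \cite[Theorem~3.3]{MNR}.

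\begin{theorem}\label{main}
Let $\F$ be a transversely holomorphic foliation on a closed manifold $M$. With the induced topology, $\AF$ is a closed strong ILH Lie subgroup of $\D$, and its Lie algebra is $\aF$. The left cosets of $\D_{L,0}$ are the leaves of a Lie foliation on $\AF$ whose transverse model is the complex Lie group $G$.
\end{theorem}

Here a Lie foliation modeled on $G$ is given by an open cover and submersions from its members to $G$, any two of which differ by a locally constant left translation.

The proof has three steps.
\begin{enumerate}[1)]
\item In the directions $\X_L\oplus W$ of the chart $\theta$, the only automorphisms are the plaquewise ones.
\item Composing with the flows of the elements of $V$ gives an ILH chart in which $\AF$ is linear.
\item The $V$-coordinate of this chart gives a primitive of the Maurer--Cartan form of $\AF$ modulo $\X_L$, and its translates define the Lie foliation.
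\end{enumerate}

\begin{proposition}\label{slice}
There is $\epsilon>0$ with the following property. If $Y\in\X_L$ and $w\in W$ satisfy $\|Y\|_{C^1}+\|w\|_{C^1}<\epsilon$, then $\theta(Y+w)\in\AF$ if and only if $w=0$.
\end{proposition}

\begin{proof}
By \eqref{adapted}, $\theta(Y)$ belongs to $\AF$. For the converse, use a) to write $Q(\theta(X))=\widehat Q\circ j^1X$. Here $\widehat Q$ is a smooth fibre preserving map to $E$, defined near the zero section of the jet bundle
$$
J^1(TM)=J^1(T\F)\oplus J^1(N).
$$
If $d\widehat Q$ denotes its derivative along the fibres, then $AX=d\widehat Q_0(j^1X)$. Every small $a\in J^1(T\F)$ is the jet of a $C^1$-small element of $\X_L$, so $\widehat Q(a)=0$. For small $b\in J^1(N)$ over the same point, we get
$$
\big|\widehat Q(a+b)-d\widehat Q_0(b)\big|
=\Big|\int_0^1\big(d\widehat Q_{a+tb}-d\widehat Q_0\big)(b)\,dt\Big|
\le C_1\,(|a|+|b|)\,|b|,
$$
with $C_1$ uniform because $M$ is compact.

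Suppose that $\theta(Y+w)\in\AF$, and take $a=j^1Y$ and $b=j^1w$. Then $\widehat Q(a+b)=0$, so $|Aw|\le C_1\epsilon\,|j^1w|$ at every point. Integrating and using \eqref{coercive}, we obtain
$$
\|w\|_1\le C_0\,\|Aw\|_0\le C_2\,\epsilon\,\|w\|_1,
$$
where $C_2$ does not depend on $Y$, $w$ or $\epsilon$. For $\epsilon<1/C_2$ this forces $w=0$.
\end{proof}

Let $P$ be the $L^2$-orthogonal projection onto $V$. It is continuous on every $\X^k$, and it vanishes on $\X_L\oplus W$. For $v\in V$, let $\varphi_v\in\AF$ be the time one map of the flow of $v$.

\begin{proposition}\label{chart}
On a small convex neighborhood $\tilde U$ of $0$ in $\X^{k_0}$, the map
$$
\xi(X)=\varphi_{PX}\circ\theta(X-PX)
$$
is an ILH chart of $\D$. If $U=\xi(\tilde U\cap\X)$, then $\xi(\tilde U\cap\aF)=U\cap\AF$.
\end{proposition}

\begin{proof}
By (S1) and (S2), $\xi$ is smooth from $\X^k$ to $\D^k$ on its domain, for every $k$. Its derivative at $0$ is the identity. We apply the inverse function theorem for $k=k_0$ only. It gives small open balls $B_V\subset V$ and $B\subset\ker P\subset\X^{k_0}$, centered at $0$, such that $\xi$ is a diffeomorphism from $\tilde U=B_V+B$ onto an open subset of $\D^{k_0}$. The map $\tau=P\circ\xi^{-1}$ is smooth with values in $V$, and
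$$
\xi^{-1}(f)=\tau(f)+\theta^{-1}\big(\varphi_{-\tau(f)}\circ f\big).
$$
By (S1) and (S2) again, the right hand side is a smooth map from $\xi(\tilde U)\cap\D^k$ to $\X^k$ for every $k$. So $\xi$ is an ILH chart.

We may take $B$ so small that Proposition~\ref{slice} applies to its smooth elements. Write $X\in\tilde U\cap\X$ as $Y+v+w$ according to $\X=\X_L\oplus V\oplus W$. As $\varphi_v$ is an automorphism, $\xi(X)=\varphi_v\circ\theta(Y+w)$ is one if and only if $\theta(Y+w)$ is, that is, if and only if $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The projection of $\X=\aF\oplus W$ onto $W$ sends $X$ to $X^N-PX$, where $X^N$ is the component of $X$ in $N$. It is bounded in every Sobolev norm, which gives condition i) of Definition~\ref{sub}. The first assertion now follows from Proposition~\ref{chart} and Lemma~\ref{criterion}.

We turn to the Lie foliation. Write $\bar X\in\G$ for the class of $X\in\aF$. For a smooth path $f=f_t$ in $\AF$, the field $\delta f=(df_t)^{-1}\dot f_t$ belongs to $\aF$, and
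$$
\omega(\dot f)=-\overline{\delta f}
$$
defines a left invariant $\G$-valued $1$-form $\omega$ on $\AF$. On $\mathcal V=U\cap\AF$, define
$$
\Phi\colon\mathcal V\to G,\qquad\Phi\big(\varphi_v\circ\theta(Y)\big)=\exp_G(-\bar v)\qquad(v\in B_V,\ Y\in B\cap\X_L).
$$
For $B_V$ small, $\Phi$ read in the chart $\xi$ is the projection onto $B_V$ followed by a diffeomorphism onto an open subset of $G$. So it is a submersion with convex fibres. We claim that
\begin{equation}\label{MC}
\Phi^*\omega_G=\omega,
\end{equation}
where $\omega_G$ is the left Maurer--Cartan form of $G$.

Consider a path $f=\varphi_v\circ h$, where $v$ and $h=\theta(Y)$ depend on $t$. The chain rule gives $\delta f=h^*(\delta\varphi_v)+\delta h$. Since $h$ is plaquewise for all $t$, we have $\delta h\in\X_L$. Moreover $h^*Z-Z\in\X_L$ for every $Z\in\aF$, because $Z$ is projectable under $\pi_i$ and $\pi_i\circ h=\pi_i$. Hence $\overline{\delta f}=\overline{\delta\varphi_v}$. Differentiating the flow of $v$ with respect to the parameter $t$ gives
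$$
\delta\varphi_v=\int_0^1Z_r\,dr,\qquad\text{where }Z_r=\varphi_{rv}^*\,\dot v\in\aF.
$$
We have $\partial_rZ_r=[v,Z_r]$. Put $u=-\bar v$. Solving this linear equation in the finite dimensional space $\G$, we find $\bar Z_r=-e^{-r\ad u}\,\dot u$. Therefore
$$
\omega(\dot f)=\int_0^1e^{-r\ad u}\,\dot u\,dr.
$$
By the formula for the differential of the exponential map \cite[Ch.~II, Theorem~1.7]{Hel}, this is $(\exp_G^*\omega_G)_u(\dot u)$. This proves \eqref{MC}.

For $a\in\AF$, define a submersion on $a\mathcal V$ by $\Phi_a(f)=\Phi(a^{-1}\circ f)$. As $\omega$ is left invariant, $\Phi_a^*\omega_G=\omega$ for every $a$. On $a\mathcal V\cap b\mathcal V$, the $G$-valued function $f\mapsto\Phi_b(f)\,\Phi_a(f)^{-1}$ thus has zero derivative along every smooth path, and so it is locally constant. The $\Phi_a$ therefore define a Lie foliation modeled on $G$. Two points are in the same leaf exactly when they are joined by a piecewise smooth path along which $\omega$ vanishes.

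By left invariance, it remains to check that the leaf through $\id$ is $\D_{L,0}$. If $\omega$ vanishes along a path $f_t$ starting at $\id$, then each curve $t\mapsto f_t(x)$ is tangent to $\F$, so the path lies in $\D_L$. Conversely, let $f_t$ be a piecewise smooth path in $\D_L$ starting at $\id$. Each curve $t\mapsto f_t(x)$ stays in one leaf of $\F$. It is then tangent to $\F$, because a leaf meets $U_i$ in countably many plaques. It follows that $f_{t'}\circ f_t^{-1}$ is plaquewise for $t'$ close to $t$. So the path lies in $\AF$, and $\omega$ vanishes along it.
\end{proof}

\section{Automorphisms of a Riemannian foliation}\label{RF}

Assume now that the $\pi_i$ take values in a Riemannian manifold and differ by local isometries. The pull-backs of the metric glue to a symmetric $2$-tensor $g_T$ on $M$ with kernel $T\F$. In this section
$$
\AF=\{f\in\D\mid f^*g_T=g_T\},\qquad\aF=\{X\in\X\mid\mathcal L_Xg_T=0\},
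$$
and $\G=\aF/\X_L$ is the Lie algebra of basic Killing fields.

\begin{theorem}\label{riem}
Let $\F$ be a Riemannian foliation on a closed manifold $M$. Then $\G$ is finite dimensional. With the induced topology, $\AF$ is a closed strong ILH Lie subgroup of $\D$, and its Lie algebra is $\aF$. The left cosets of $\D_{L,0}$ are the leaves of a Lie foliation on $\AF$ whose transverse model is the simply connected Lie group $G$ with Lie algebra $\G$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~4.3]{MNR}, where $\AF$ is shown to be a strong ILH Lie group but not a strong ILH Lie subgroup of $\D$ (see Remark~4.4 there). That statement describes the foliation by the cosets of $\D_L$, whose smooth path components are our leaves. It also calls $G$ complex, which is a misprint: for the circle foliated by points, $G=\R$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{riem}]
In Section~\ref{TH}, the transverse structure entered the proofs only through Lemma~\ref{equation}. So it is enough to verify that lemma. The condition $f^*g_T=g_T$ is closed. It implies that $f$ preserves $T\F=\ker g_T$, and it follows from \eqref{plaque}. Take $E=S^2T^*M$ and
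$$
Q(f)=f^*g_T-g_T,\qquad\text{so that}\qquad AX=\mathcal L_Xg_T.
$$
Properties a) and b) are immediate. The symbol of $A$ at $\eta\neq0$ sends $u$ to $\eta\otimes u^\flat+u^\flat\otimes\eta$, where $u^\flat=g_T(u,\cdot)$. For $u\in N$ nonzero we have $u^\flat\ne0$, and the symmetric product of two nonzero covectors is nonzero. This is c).
\end{proof}

\end{document}
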